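\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A square-root regularity criterion]{A square-root regularity criterion for suitable weak solutions of the Navier--Stokes equations in terms of the vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe, Wolf and Yang proved that a suitable weak solution of the three dimensional Navier--Stokes equations is regular at a point if the product of the upper and lower limits of the scaled dissipation is small. We replace the upper limit by its square root and the velocity gradient by the vorticity. For scaled $L^q$ integrals we lower their exponent $(5-q)/(q-1)$ to $(5-2q)/(2q-2)$ and enlarge the range to $5/3<q<5/2$. We also give a version in which the upper limit may be infinite, and a version at one scale.
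\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of solutions to
\begin{equation}\label{NS}
(\partial_t-\Delta)v+(v\cdot\nabla)v+\nabla p=f,\qquad \dv v=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^3$ is a domain and $f\in L^\sigma(\Omega_T)$ for some $\sigma>5/2$. The pair $(v,p)$ is always a suitable weak solution in the sense of Section \ref{S2}, and $\omega=\curl v$ is its vorticity. Initial and boundary conditions play no role. For $z=(x,t)$ we put $Q(z,r)=B(x,r)\times(t-r^2,t)$. The point $z$ is \emph{regular} if $v$ is bounded in some $Q(z,r)$, and \emph{singular} otherwise.

\begin{defn}
Let
\[
E_q(z,r)=r^{2q-5}\iint_{Q(z,r)}|\nabla v|^q,\qquad W_q(z,r)=r^{2q-5}\iint_{Q(z,r)}|\omega|^q .
\]
Their upper limits as $r\to0$ are $\overline E_q(z)$, $\overline W_q(z)$, and their lower limits are $\underline E_q(z)$, $\underline W_q(z)$. We write $E$ for $E_2$.
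\end{defn}

Building on the work of Scheffer \cite{Sc}, Caffarelli, Kohn and Nirenberg \cite{CKN} proved that $z$ is regular if $\overline E(z)$ is small; see also \cite{LS}. Gustafson, Kang and Tsai \cite{GKT} showed that smallness of $\overline E_q(z)$ or $\overline W_q(z)$ suffices for $5/3\le q\le5/2$. It is natural to ask how far the upper limit can be traded for the lower one. Seregin \cite{Se} proved by compactness that $z$ is regular if
\[
\overline E(z)\le M\quad\text{and}\quad\underline E(z)<\epsilon(M).
\]
Choe, Wolf and Yang \cite{CWY} made this quantitative. They obtained regularity under either of the conditions
\begin{equation}\label{old}
\overline E\,\underline E<\epsilon,\qquad\qquad \overline E_q^{\,(5-q)/(q-1)}\underline E_q<\epsilon\quad(9/5\le q<2).
\end{equation}
These are the best bounds of this type known to us. Our main result improves them. Throughout the paper
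\[
\frac53<q<\frac52,\qquad \alpha=\frac{5-2q}{2(q-1)} .
\]

\begin{thm}\label{T1}
There is $\epsilon=\epsilon(q)>0$ such that $z\in\Omega_T$ is regular if $\overline W_q(z)<\infty$ and
\[
\overline W_q(z)^{\alpha}\,\underline W_q(z)<\epsilon .
\]
\end{thm}

Since $|\omega|\le\sqrt2|\nabla v|$, the same holds with $E_q$ in place of $W_q$. For $q=2$ the condition becomes
\[
\overline E(z)^{1/2}\,\underline E(z)<\epsilon ,
\]
so Seregin's threshold may be taken of order $M^{-1/2}$ instead of $M^{-1}$. For $q=9/5$ the exponent in \eqref{old} drops from $4$ to $7/8$. The range of $q$ is the whole interior of the range quoted from \cite{GKT}.

The upper limit need not be finite, because scales far above $r$ enter only with a small weight.

\begin{thm}\label{T2}
Let $Q(z,R)\subset\Omega_T$ and $W_q(z,R)<\infty$, and set
\[
W_q^*(z,r)=\sup_{r\le\rho\le R}(r/\rho)^{(q-1)/2}\,W_q(z,\rho).
\]
There is $\epsilon=\epsilon(q)>0$ such that $z$ is regular if
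\[
\liminf_{r\to0}W_q^*(z,r)^\alpha\,W_q(z,r)<\epsilon .
\]
\end{thm}

Both theorems come from a criterion at one scale. Let $\inn{\cdot}_B$ denote the average over $B$, and put
\[
A(z,r)=r^{-1}\sup_{t-r^2<s<t}\int_{B(x,r)}|v(s)|^2,\qquad V(z,r)=r\sup_{t-r^2<s<t}|\inn{v(s)}_{B(x,r)}| .
\]

\begin{thm}\label{T3}
There is $\epsilon=\epsilon(q)>0$ with the following property. Let $Q(z,r)\subset\Omega_T$ and $r\iint_{Q(z,r)}|f|^2\le1$. Then $z$ is regular if
\[
\big(1+V(z,r)\big)^{\frac{5-2q}2}E_q(z,r)<\epsilon\quad\text{or}\quad\big(1+A(z,r)^{1/2}\big)^{\frac{5-2q}2}W_q(z,r)<\epsilon .
\]
\end{thm}

Thus a large mean velocity is the only obstacle to a criterion in terms of $\underline E_q$ alone. For example, if $v$ is odd about $x$, then $V=0$ and $\underline E_q(z)<\epsilon$ implies regularity. The next theorem shows that the obstacle is real at a single scale. Its first part uses the recent forced blowup theorem \cite{OA,LR}, on which Theorems \ref{T1}--\ref{T3} do not depend. Its second part is conditional.

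\begin{thm}\label{T4}
\textup{(i)} For every $\epsilon>0$ there is a suitable weak solution in $Q(0,1)$, with a smooth force, which is singular at the origin and satisfies $E(0,1)+\norm f_{L^3(Q(0,1))}<\epsilon$.

\textup{(ii)} Suppose that for every $\delta>0$ there is a solution $u\in L^\infty(-1,0;L^2(\R^3))$, with force in $L^3(\R^3\times(-1,0))$, which is suitable in $B\times(-1,0)$ for all balls $B$, is singular at the origin, and obeys
\begin{equation}\label{typeI}
|\nabla u(x,t)|\le C(-t)^{-\delta}(|x|^2-t)^{-1}.
\end{equation}
Then the exponent $(5-2q)/2$ cannot be lowered in either condition of Theorem \ref{T3}, for any $q$.
\end{thm}

In particular, lowering that exponent would exclude all such singularities with the scale invariant bound $|\nabla u|\le C(|x|^2-t)^{-1}$. We do not decide whether $\underline E(z)<\epsilon$ alone implies regularity, nor whether $\alpha$ is optimal in Theorem \ref{T1}. The examples of Theorem \ref{T4} concern one scale, not a sequence of scales.

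The exponent $\alpha$ arises as follows. If $\overline W_q=M\ge1$, we show that the mean velocity at scale $r$ is at most of order $M^{1/(q-1)}/r$. This step uses the momentum equation instead of the energy inequality. The fluid arriving at $z$ therefore stays in $B(x,r)$ for a time $\rho^2\sim r^2M^{-1/(q-1)}$. We follow it in a moving cylinder of radius $\rho$, which costs the factor $(r/\rho)^{5-2q}\sim M^\alpha$, and in that cylinder smallness of the gradient is enough.

Cylinders moving with the mollified flow were used by Vasseur \cite{Va}. For $q=2$ and $f=0$, our Lemma \ref{Lflow} is close to the local theorem of Vasseur and Yang \cite{VY}. We remove the pressure by the local projection of Wolf \cite{Wo}; related criteria without pressure are in \cite{WWZ,Kw}. The passage from the vorticity to the gradient follows \cite{GKT}.

\begin{rem}
The functionals above are invariant under translations and under the scaling $(v,p,f)\mapsto(\lambda v,\lambda^2p,\lambda^3f)(\lambda x,\lambda^2t)$. We take $z=(0,0)$, drop it from the notation, and write $Q(r)=B(r)\times I(r)$ with $I(r)=(-r^2,0)$.
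\end{rem}

\section{Preliminaries}\label{S2}

\begin{nota}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $q$. In $L^mL^\ell$ the first exponent refers to time. We fix $\varphi\in C_c^\infty(B(1))$ with $\varphi\ge0$ and $\int\varphi=1$.
\end{nota}

\begin{defn}[suitable weak solutions]
A pair $(v,p)$ is suitable in a cylinder, with force $f\in L^\sigma$, $\sigma>5/2$, if $v\in L^\infty L^2\cap L^2W^{1,2}$, $p\in L^{3/2}$, and both \eqref{NS} and
\begin{equation}\label{LEI}
(\partial_t-\Delta)\frac{|v|^2}2+|\nabla v|^2+\dv\Big(\frac{|v|^2}2v+pv\Big)\le f\cdot v
\end{equation}
hold there in the sense of distributions.
\end{defn}

We use the representative of $v$ that is weakly continuous in time with values in $L^2$. The only regularity criterion that we quote is the following one.

\begin{lem}[\cite{CKN,LS}]\label{LCKN}
If $(v,p)$ is suitable in $Q(1)$ and $E(r)\to0$ as $r\to0$, then the origin is regular.
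\end{lem}

Let $B$ be a ball, $1<s<\infty$ and $g\in W^{-1,s}(B)$. The Stokes problem $-\Delta\xi+\nabla P=g$, $\dv\xi=0$ has a unique solution with $\xi\in W_0^{1,s}(B)$, $P\in L^s(B)$ and $\inn P_B=0$. We write $P=\Pi_Bg$. By \cite[Theorem IV.6.1]{Ga},
\begin{equation}\label{stokes}
\norm{\Pi_Bg}_{W^{k+1,s}(B)}\le C_s\norm g_{W^{k,s}(B)},\qquad k=-1,0,1,
\end{equation}
uniformly for radii in $[1/2,1]$. Clearly $\Pi_B\nabla h=h-\inn h_B$, and $\Pi_Bg$ is harmonic if $\dv g=0$.

\begin{lem}\label{Lpot}
Let $(v,p)$ be suitable in $B\times I$, and let $h\in W^{1,3/2}(I;L^{3/2}(B))$ be harmonic in $x$. Put $b=\nabla h$, $w=v-b$ and $\pi=p+\partial_th+|b|^2/2$. Then
\begin{equation}\label{LEIw}
(\partial_t-\Delta)\frac{|w|^2}2+|\nabla w|^2+\dv\Big(\frac{|w|^2}2v+\pi w\Big)\le f\cdot w-w\cdot(w\cdot\nabla)b .
\end{equation}
\end{lem}

\begin{proof}
Locally in $B$, the field $b$ and its spatial derivatives are bounded, and $\partial_tb\in L^{3/2}L^\infty$. So \eqref{NS} may be tested with $b$ times a test function. With $\mathcal L=\partial_t-\Delta+v\cdot\nabla$ this gives
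\[
\mathcal L(v\cdot b)=f\cdot b-\dv(pb)+v\cdot\mathcal Lb-2\nabla v:\nabla b .
\]
Also $\mathcal L(|b|^2/2)=b\cdot\mathcal Lb-|\nabla b|^2$. Together with \eqref{LEI} we obtain
\[
\mathcal L(|w|^2/2)+|\nabla w|^2+\dv(pw)\le f\cdot w-w\cdot\mathcal Lb .
\]
Finally $\mathcal Lb=\nabla(\partial_th+|b|^2/2)+(w\cdot\nabla)b$ and $\dv w=0$.
\end{proof}

\begin{rem}\label{Rgal}
Let $X\in W^{2,3/2}(I;\R^3)$. Taking $h=X'(t)\cdot x$ and substituting $x=y+X(t)$, we see that $v(y+X(t),t)-X'(t)$ is suitable in any cylinder where it is defined. Its pressure is $p(y+X(t),t)+X''(t)\cdot y$ and its force is $f(y+X(t),t)$.
\end{rem}

\section{Local energy inequalities}\label{S3}

In this section $5/3<q\le2$, and $(u,p)$ is suitable in $Q(1)$ with force $f$. We assume
\[
\int u(y,t)\varphi(y)\,dy=0\quad\text{for all }t,\qquad G:=\norm{\nabla u}_{L^q(Q(1))}\le1,
\]
and we put $F=\norm f_{L^2(Q(1))}$.

\begin{defn}
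For $1/2\le r\le1$ let $h_r=\Pi_{B(r)}u$, $b_r=\nabla h_r$, $w_r=u-b_r$, and
\[
\cE(r)=\norm{w_r}^2_{L^\infty L^2(Q(r))}+\norm{\nabla w_r}^2_{L^2(Q(r))},\qquad N(r)=\norm{w_r}_{L^mL^\ell(Q(r))},
\]
where $m=2q/(q-1)$ and $\ell=6q/(4q-3)$.
\end{defn}

By \eqref{stokes}, $\cE$ is bounded on $[1/2,1]$. Let $q^*=3q/(3-q)$. The Poincar\'e and Sobolev inequalities and \eqref{stokes} give
\begin{equation}\label{small}
\big\Vert|u|+|b_r|+|w_r|\big\Vert_{L^qL^{q^*}(Q(r))}\lesssim G .
\end{equation}
We have $2<m<\infty$, $2<\ell<6$ and
\[
\frac2m+\frac3\ell=3-\frac5{2q}>\frac32 ,
\]
because $q>5/3$. Hence the energy space embeds in $L^{m_1}L^{\ell_1}$ for all $(m_1,\ell_1)$ near $(m,\ell)$. Interpolating such a norm with the $L^1$ norm, we find $\mu=\mu(q)\in(0,1)$ such that
\begin{equation}\label{N}
\norm{w_r}_{L^2(Q(r))}\lesssim N(r)\lesssim\min\big\{\cE(r)^{1/2},\ \cE(r)^{\mu/2}G^{1-\mu}\big\}.
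\end{equation}

\begin{lem}[pressure inequality]\label{Lpres}
In $Q(r)$, the inequality \eqref{LEIw} holds with $v=u$, $w=w_r$, $b=b_r$ and $\pi=\pi_1+\pi_2+\pi_3$, where $\pi_1$ is harmonic in space and
\begin{gather*}
\norm{\pi_1}_{L^2(Q(r))}\lesssim\cE(r)^{1/2},\qquad\norm{\pi_3}_{L^2(Q(r))}\lesssim F,\\
\iint_{Q(r)}\big(|w|^2|u|+|\pi_2||w|\big)+d^4\iint_{Q(r-d)}|w|^2|\nabla b|\lesssim GN(r)^2\qquad(0<d<r).
\end{gather*}
\end{lem}

\begin{proof}
Write $\Pi=\Pi_{B(r)}$. Since $\partial_tu\in L^{3/2}W^{-1,3/2}$, Lemma \ref{Lpot} applies to $h_r$. We apply $\Pi$ to \eqref{NS} and use $\Delta b=0$ and $\dv(b\otimes b)=\nabla|b|^2/2$. This gives $\pi=\pi_1+\pi_2+\pi_3$, up to a function of time which does not affect \eqref{LEIw}, where
\[
\pi_1=\Pi\Delta w,\qquad\pi_2=-\Pi\dv(u\otimes u-b\otimes b),\qquad\pi_3=\Pi f .
\]
The function $\pi_1$ is harmonic because $\dv w=0$, and the first two bounds follow from \eqref{stokes}.

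Next, $|u\otimes u-b\otimes b|\le|w|(|u|+|b|)$ and $2/\ell+1/q^*=1$. So at almost every time
\[
\norm{\pi_2}_{L^{\ell/(\ell-1)}}\lesssim\norm w_{L^\ell}\big\Vert|u|+|b|\big\Vert_{L^{q^*}} .
\]
Harmonicity gives $\norm{\nabla b}_{L^\infty(B(r-d))}\lesssim d^{-4}\norm b_{L^1(B(r))}$. Since $2/m+1/q=1$, the last bound follows from H\"older's inequality and \eqref{small}.
\end{proof}

\begin{lem}[local energy inequality I]\label{LE1}
We have $\cE(1/2)\lesssim G^2+F^2$.
\end{lem}

\begin{proof}
Let $1/2\le r<r'\le1$, $d=r'-r$ and $w=w_{r'}$. The operator $\mathrm{Id}-\nabla\Pi_{B(r)}$ annihilates gradients, so $w_r=w-\nabla\Pi_{B(r)}w$. By \eqref{stokes},
\[
\cE(r)\lesssim\norm w^2_{L^\infty L^2(Q(r))}+\norm{\nabla w}^2_{L^2(Q(r))}.
\]
We test \eqref{LEIw} in $Q(r')$ with a standard cutoff between $Q(r)$ and $Q(r+d/2)$. Lemma \ref{Lpres} and \eqref{N} give
\begin{align*}
\cE(r)&\lesssim d^{-4}\big[(1+G)N(r')^2+\cE(r')^{1/2}N(r')+FN(r')\big]\\
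&\lesssim d^{-4}\big[\cE(r')^{(1+\mu)/2}G^{1-\mu}+\cE(r')^{1/2}F\big].
\end{align*}
By Young's inequality,
\[
\cE(r)\le\tfrac12\cE(r')+C(r'-r)^{-8/(1-\mu)}(G^2+F^2).
\]
Iterate this along $r_j=1-\tau^j/2$, where $\tau<1$ and $\tau^{8/(1-\mu)}>1/2$. The resulting series converges and $\cE$ is bounded, so the lemma follows.
\end{proof}

\begin{lem}[local energy inequality II]\label{LE2}
If $0<\theta\le1/16$ and $G\le\theta^4$, then
\[
\theta^{2-5/q}\norm{\nabla u}_{L^q(Q(2\theta))}\lesssim\theta^{4/5}G+\theta^{-3}F .
\]
\end{lem}

\begin{proof}
Let $w=w_{1/2}$, $b=b_{1/2}$ and $H=G+F$. As in \cite{CKN}, we test with
\[
\phi=\chi\,(\theta^2-t)^{-3/2}\exp\Big(-\frac{|y|^2}{4(\theta^2-t)}\Big),
\]
where $\chi$ is a cutoff between $Q(1/8)$ and $Q(1/4)$. Then $\phi\gtrsim\theta^{-3}$ on $Q(2\theta)$, and for $t\le0$
\[
|\partial_t\phi+\Delta\phi|\lesssim1,\qquad\int\phi\,dy\lesssim1,\qquad\phi+|\nabla\phi|\lesssim\theta^{-4}.
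\]
Put $S=\sup_t\int|w|^2\phi+\iint|\nabla w|^2\phi$. Since $\pi_1$ is harmonic, Lemmas \ref{Lpres} and \ref{LE1} give
\[
\Big|\iint\pi_1w\cdot\nabla\phi\Big|=\Big|\iint\phi\,w\cdot\nabla\pi_1\Big|\lesssim S^{1/2}\norm{\nabla\pi_1}_{L^1L^\infty(Q(1/4))}\lesssim S^{1/2}H,
\]
for any upper limit of the time integration. The same lemmas and \eqref{N} bound the other terms of \eqref{LEIw}, and we get
\[
S\lesssim H^2+S^{1/2}H+\theta^{-4}GH^2+\theta^{-4}FH .
\]
Hence $S\lesssim G^2+\theta^{-8}F^2$. By H\"older's inequality,
\[
\theta^{2-5/q}\norm{\nabla w}_{L^q(Q(2\theta))}\lesssim\theta^{-1/2}\norm{\nabla w}_{L^2(Q(2\theta))}\lesssim\theta S^{1/2}\lesssim\theta G+\theta^{-3}F .
\]
For the harmonic part, \eqref{small} gives
\[
\theta^{2-5/q}\norm{\nabla b}_{L^q(Q(2\theta))}\lesssim\theta^{2-2/q}\norm{\nabla b}_{L^qL^\infty(Q(1/4))}\lesssim\theta^{4/5}G.\qedhere
\]
\end{proof}

\section{Control of the gradient along the flow}

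Let $(v,p)$ be suitable in $Q(1)$. For $0<\rho<1$ and $|x|<1-\rho$ put
\[
v_\rho(x,t)=\int v(x+\rho y,t)\varphi(y)\,dy .
\]
This field is bounded and Lipschitz in $x$, and $\partial_tv_\rho\in L^{3/2}L^\infty$ by \eqref{NS}. Hence the problem
\[
X_\rho'(t)=v_\rho(X_\rho(t),t),\qquad X_\rho(0)=0
\]
has a unique backward solution, of class $W^{2,3/2}$, as long as $|X_\rho|<1-\rho$.

\begin{defn}[scaled functionals I]
We call $\rho$ admissible if $X_\rho$ exists on $[-\rho^2,0]$. In that case we define, for $(y,s)\in Q(1)$,
\[
\tilde u_\rho(y,s)=\rho\,v\big(X_\rho(\rho^2s)+\rho y,\rho^2s\big),\qquad u_\rho(y,s)=\tilde u_\rho(y,s)-\rho X_\rho'(\rho^2s),
\]
and we set $G(\rho)=\norm{\nabla u_\rho}_{L^q(Q(1))}$ and $F(\rho)=\rho^{1/2}\norm f_{L^2(Q(1))}$.
\end{defn}

By Remark \ref{Rgal}, $u_\rho$ is suitable in $Q(1)$, with a force whose $L^2$ norm is at most $F(\rho)$. By construction $\int u_\rho\varphi\,dy=0$.

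\begin{lem}\label{Lflow}
There is $\epsilon_0=\epsilon_0(q)>0$ such that the origin is regular if $G(\rho)+F(\rho)\le\epsilon_0$ for one admissible $\rho$.
\end{lem}

\begin{proof}
By H\"older's inequality we may assume $q\le2$. Let $\theta\le1/16$ and $\epsilon_1\le\theta^4$ be constants to be fixed. Suppose that $\rho$ is admissible with $G(\rho)\le\epsilon_1$, and put $H(\rho)=G(\rho)+F(\rho)$.

The relative position $Y(s)=\rho^{-1}(X_{\theta\rho}-X_\rho)(\rho^2s)$ satisfies
\[
Y'(s)=\int u_\rho(Y(s)+\theta y,s)\varphi(y)\,dy,\qquad Y(0)=0 .
\]
As long as $|Y|\le\theta$, we therefore have
\[
|Y|\le C\theta^{-3}\norm{u_\rho}_{L^1(Q(1))}\le C_1\theta^{-3}\epsilon_1 .
\]
We require $C_1\epsilon_1<\theta^4$. Then $|Y|<\theta$ on $[-\theta^2,0]$, the radius $\theta\rho$ is admissible, and
\[
\tilde u_{\theta\rho}(y,s)=\theta\,\tilde u_\rho\big(Y(\theta^2s)+\theta y,\theta^2s\big)
\]
involves only the values of $\tilde u_\rho$ in $Q(2\theta)$. Lemma \ref{LE2} yields
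\begin{equation}\label{recG}
G(\theta\rho)\le C_2\theta^{4/5}G(\rho)+C_2\theta^{-3}F(\rho).
\end{equation}

To return to fixed cylinders we also follow the finite quantity $a(\rho)=\norm{\tilde u_\rho}_{L^\infty L^2(Q(1))}$. By Lemma \ref{LE1}, $\tilde u_\rho=w+\tilde b$ in $Q(1/2)$, where $\tilde b$ is harmonic in $y$ and $\norm w_{L^\infty L^2}+\norm{\nabla w}_{L^2}\lesssim H(\rho)$. Thus $|\tilde b|+|\nabla\tilde b|\lesssim a(\rho)+H(\rho)$ in $Q(1/4)$. It follows that
\begin{gather}
a(\theta\rho)\le\theta^{-1/2}\norm{\tilde u_\rho}_{L^\infty L^2(Q(2\theta))}\le C_3\theta a(\rho)+C_3\theta^{-1/2}H(\rho),\label{reca}\\
\norm{\nabla\tilde u_\rho}_{L^2(Q(1/4))}\lesssim a(\rho)+H(\rho).\label{grad}
\end{gather}

The constants $C_i$ depend only on $q$. Fix $\theta$ with $C_2\theta^{4/5}\le1/2$ and $C_3\theta\le1/2$. Then fix $\epsilon_1$ as above, and $\epsilon_0\le\epsilon_1$ with $C_2\theta^{-3}\epsilon_0\le\epsilon_1/2$. Let $\rho$ be as in the statement and $\rho_k=\theta^k\rho$. By induction and \eqref{recG}, every $\rho_k$ is admissible and $G(\rho_k)\le\epsilon_1$. Since $F(\rho_k)\to0$, \eqref{recG} gives $G(\rho_k)\to0$, and then \eqref{reca} gives $a(\rho_k)\to0$.

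On $I(\rho_k)$ we have $|X_{\rho_k}'|\lesssim a(\rho_k)/\rho_k$. So $|X_{\rho_k}|\le\rho_k/8$ there for large $k$, and \eqref{grad} shows that $E(\rho_k/8)\to0$. The ratio $\rho_{k+1}/\rho_k$ is constant, so $E(r)\to0$ and Lemma \ref{LCKN} applies.
\end{proof}

\section{Interpolation inequalities}

We measure the local momentum in a negative Sobolev norm.

\begin{defn}[scaled functionals II]
For a vector field $g$ on $B(r)$ let
\[
[g]_r=\sup\Big\{r^{-2}\int g(x)\cdot\psi(x/r)\,dx:\ \psi\in C_c^\infty(B(1);\R^3),\ \norm\psi_{W^{3,2}}\le1\Big\}.
\]
For $0<r\le1$ put
\[
U(r)=\sup_{t\in I(r)}[v(t)]_r,\qquad E_q^*(r)=\sup_{r\le\rho\le1}(r/\rho)^{(q-1)/2}E_q(\rho).
\]
\end{defn}

Note that $[g]_r\lesssim r^{-2}\norm g_{L^1(B(r))}$ and $U(r)\le A(r)^{1/2}$. In the next two lemmas, norms without a domain are taken over $B(1)$.

\begin{lem}[interpolation inequality]\label{Lint}
For $g\in W^{1,5/3}(B(1))$,
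\[
\norm g_{L^2}^2\lesssim[g]_1^2+[g]_1^{1/3}\norm{\nabla g}_{L^{5/3}}^{5/3}.
\]
\end{lem}

\begin{proof}
For $0<\lambda\le1/2$ let $g_\lambda(x)=\int g((1-\lambda)x+\lambda y)\varphi(y)\,dy$. The adjoint of $g\mapsto g_\lambda$ is a dilation followed by a mollification. It maps $\psi\in L^2(B(1))$ to a function in $C_c^\infty(B(1))$ whose $W^{3,2}$ norm is at most $C\lambda^{-3}\norm\psi_{L^2}$. Hence $\norm{g_\lambda}_{L^2}\lesssim\lambda^{-3}[g]_1$.

Differentiation in $\lambda$ and the Sobolev--Poincar\'e inequality give, respectively,
\[
\norm{g-g_\lambda}_{L^{5/3}}\lesssim\lambda\norm{\nabla g}_{L^{5/3}},\qquad\norm{g-g_\lambda}_{L^{15/4}}\lesssim\norm{\nabla g}_{L^{5/3}} .
\]
So $\norm{g-g_\lambda}_{L^2}\lesssim\lambda^{7/10}\norm{\nabla g}_{L^{5/3}}$, and in particular
\[
\norm g_{L^2}\lesssim\lambda^{-3}[g]_1+\lambda^{3/5}\norm{\nabla g}_{L^{5/3}} .
\]
For $g\ne0$, take $\lambda=\min\{1/2,([g]_1/\norm{\nabla g}_{L^{5/3}})^{5/18}\}$.
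\end{proof}

\begin{lem}\label{Lcurl}
Let $g\in W^{1,2}(B(1))$ be solenoidal with $\curl g\in L^q$. Then $g=g_1+g_2$, where
\begin{gather*}
\norm{g_1}_{W^{1,q}}\lesssim\norm{\curl g}_{L^q},\qquad\norm{g_2}_{W^{1,\infty}(B(1/2))}\lesssim[g]_1+\norm{\curl g}_{L^q},\\
\norm{\nabla g_2}_{L^\infty(B(1/2))}\lesssim\norm{\nabla g}_{L^q}.
\end{gather*}
\end{lem}

\begin{proof}
Let $g_1=\curl(-\Delta)^{-1}(1_{B(1)}\curl g)$. The first bound is the Calder\'on--Zygmund inequality. Since $-\Delta g=\curl\curl g$, the field $g_2=g-g_1$ is harmonic in $B(1)$. In $B(1/2)$ it equals its convolution with a fixed smooth radial kernel supported in $B(1/4)$, and this gives the other two bounds.
\end{proof}

\begin{lem}\label{LEW}
Let $(v,p)$ be suitable in $Q(2)$ with $W_q(2)<\infty$, and define $W_q^*$ with $R=2$. Then $E_q(1)<\infty$, and for $0<r\le1$
\[
E_q^*(r)\lesssim W_q^*(r)+r^{(q-1)/2}E_q(1).
\]
\end{lem}

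\begin{proof}
Lemma \ref{Lcurl}, rescaled to $B(2)$, shows that $E_q(1)<\infty$. So $E_q^*(r)$ is finite. For $\theta\le1/2$ and $\lambda\le1$ the same lemma gives
\[
E_q(\theta\lambda)\le C\theta^{2q-2}E_q(\lambda)+C\theta^{2q-5}W_q(\lambda).
\]
Let $\beta=(q-1)/2$ and fix $\theta$ with $C\theta^{2q-2-\beta}\le1/2$. If $r\le\rho\le\theta$, the choice $\lambda=\rho/\theta$ gives
\[
(r/\rho)^\beta E_q(\rho)\le\tfrac12E_q^*(r)+CW_q^*(r).
\]
If $\theta\le\rho\le1$, the left side is at most $Cr^\beta E_q(1)$. Take the supremum over $\rho\in[r,1]$ and absorb $\frac12E_q^*(r)$.
\end{proof}

\section{Control of local momentum}

For $9/5\le q\le2$ and $f=0$, the bound $\limsup_{r\to0}U(r)\lesssim1+\overline E_q^{\,1/(q-1)}$ follows from the estimate of the kinetic energy in \cite[Section 6]{CWY}. We estimate $U$ directly, which works for the whole range of $q$.

\begin{lem}\label{Lmom}
Let $(v,p)$ be suitable in $Q(1)$ with $E_q(1)<\infty$. Then for all sufficiently small $r$
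\[
U(r)\lesssim1+E_q^*(r)^{1/(q-1)} .
\]
\end{lem}

\begin{proof}
\emph{Step 1: oscillation in time.} In $Q(1)$ write $p=p_1+p_2+p_3$ with
\[
p_1=(-\Delta)^{-1}\dv\dv(1_{B(1)}v\otimes v),\qquad p_2=\Delta^{-1}\dv(1_{B(1)}f).
\]
Then $p_3\in L^{3/2}(Q(1))$ is harmonic in $x$. Hence $\tilde f=f-\nabla p_2-\nabla p_3$ belongs to $L^{3/2}L^2(Q(1/2))$.

Let $\rho\le1/2$, let $\psi$ be as in the definition of $[\,\cdot\,]_\rho$, and put $\psi_\rho(x)=\rho^{-2}\psi(x/\rho)$. With $\mathbb P=\mathrm{Id}-\nabla\Delta^{-1}\dv$, the equations give
\[
\frac d{dt}\int v\cdot\psi_\rho=\int v\cdot\Delta\psi_\rho+\int_{B(1)}v\otimes v:\nabla\mathbb P\psi_\rho+\int\tilde f\cdot\psi_\rho .
\]
The first term is at most $C\rho^{-2}+C\rho^{-3}\int_{B(\rho)}|v|^2$ in absolute value. For the second we use
\[
|\nabla\mathbb P\psi_\rho(x)|\lesssim\rho^{-3}(1+|x|/\rho)^{-4}.
\]
This follows from $W^{2,2}(\R^3)\subset L^\infty$ for $|x|\le2\rho$, and from the decay of the third derivatives of the Newtonian kernel for $|x|>2\rho$. The $L^1(I(\rho))$ norm of the third term is at most $\rho^{1/6}\norm{\tilde f}_{L^{3/2}L^2(Q(1/2))}$. This is at most $1$ if $\rho\le R_0$, where $R_0\le1/2$ depends on the solution.

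For an interval $J\subset I(\rho)$ put $D(\lambda)=\lambda^{-3}\int_J\int_{B(\lambda)}|v|^2$. Summing over dyadic annuli, we obtain for $\rho\le R_0$ and $s,t\in J$
\begin{equation}\label{osc}
\begin{split}
[v(t)-v(s)]_\rho&\lesssim1+\sum_{k\ge0}2^{-k}D(\min\{2^k\rho,1\})\\
&\lesssim1+\sup_{\rho\le\lambda\le1}(\rho/\lambda)^{1/2}D(\lambda).
\end{split}
\end{equation}

\emph{Step 2: a nearly maximal scale.} Let $L\ge2$ and $0<\delta<1$ be constants to be fixed in terms of $q$, and decrease $R_0$ so that $LR_0\le1$. Suppose that $\rho\le R_0$ satisfies
\begin{equation}\label{max}
U(\lambda)\le2(\lambda/\rho)^{1/2}U(\rho)\qquad\text{for }\rho\le\lambda\le1 .
\end{equation}
Write $U=U(\rho)$ and $\Lambda=E_q^*(\rho)^{1/(q-1)}$. We claim that
\begin{equation}\label{claim}
U\lesssim1+\Lambda .
\end{equation}
We may assume $U\ge1$. Put $\tau=\delta/U$. Given $t\in I(\rho)$, choose an interval $J\subset I(\rho)$ of length $\tau\rho^2$ which contains $t$.

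Let $\rho\le\lambda\le1$ and $n=(\lambda/\rho)^{1/2}$. Then
\[
U(\lambda)\le2nU,\qquad E_q(\lambda)\le(n\Lambda)^{q-1},\qquad|J|/\lambda^2\le\tau/n .
\]
Apply Lemma \ref{Lint} at scale $\lambda$, integrate over $J$, and use H\"older's inequality. With $\kappa=5/(3q)\in(2/3,1)$ we find
\begin{align*}
D(\lambda)&\lesssim\frac\tau n(nU)^2+(nU)^{1/3}\Big(\frac\tau n\Big)^{1-\kappa}(n\Lambda)^{(q-1)\kappa}\\
&=n\big(\delta U+\delta^{1-\kappa}U^{\kappa-2/3}\Lambda^{5/3-\kappa}\big).
\end{align*}
So \eqref{osc} gives, for all $s\in J$,
\begin{equation}\label{osc2}
[v(t)-v(s)]_\rho\lesssim1+\delta U+U^{\kappa-2/3}\Lambda^{5/3-\kappa}.
\end{equation}

Next let $\bar v(s)=\int v(L\rho y,s)\varphi(y)\,dy$. By \eqref{max}, $\rho|\bar v|\lesssim L^{-1}U(L\rho)\lesssim L^{-1/2}U$. The Poincar\'e inequality gives
\[
[v(s)]_\rho\lesssim\rho|\bar v|+\rho^{-2}\int_{B(L\rho)}|v-\bar v|\lesssim L^{-1/2}U+L\rho^{-1}\int_{B(L\rho)}|\nabla v| .
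\]
By H\"older's inequality, the average of the last term over $J$ is at most
\[
C_L\tau^{-1/q}E_q(L\rho)^{1/q}\le C_{L,\delta}\,U^{1/q}\Lambda^{1-1/q}.
\]
Add \eqref{osc2}, average over $s\in J$, and take the supremum over $t$. The result is
\[
U\le C(L^{-1/2}+\delta)U+C+CU^{\kappa-2/3}\Lambda^{5/3-\kappa}+C_{L,\delta}\,U^{1/q}\Lambda^{1-1/q},
\]
with $C$ depending only on $q$. Fix $L$ and $\delta$ so that $C(L^{-1/2}+\delta)\le1/2$. In each of the last two terms the exponents are positive and add up to $1$. So Young's inequality proves \eqref{claim}.

\emph{Step 3: choice of the scale.} Let $r<R_0$. Since $\lambda^{-1/2}U(\lambda)\le\lambda^{-1}A(1)^{1/2}$, we can choose $\rho\in[r,1]$ with
\[
\rho^{-1/2}U(\rho)\ge\tfrac12\sup_{r\le\lambda\le1}\lambda^{-1/2}U(\lambda).
\]
Then \eqref{max} holds, and $U(r)\le2(r/\rho)^{1/2}U(\rho)$. If $\rho>R_0$, then $U(r)\le2r^{1/2}R_0^{-1}A(1)^{1/2}$, which is at most $1$ for small $r$. If $\rho\le R_0$, the lemma follows from \eqref{claim} and
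\[
(r/\rho)^{1/2}E_q^*(\rho)^{1/(q-1)}\le E_q^*(r)^{1/(q-1)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T3}}

We prove a slightly more general statement.

\begin{lem}\label{Lone}
There is $\epsilon_2=\epsilon_2(q)>0$ with the following property. Let $(v,p)$ be suitable in $Q(1)$ with $\norm f_{L^2(Q(1))}\le1$. Suppose that $K\ge1$ and $g\in L^q(-1,0)$ satisfy
\[
[v(t)]_1\le K+g(t),\qquad\norm{\omega(t)}_{L^q(B(1))}\le g(t)
\]
for almost all $t$, and that $K^{(5-2q)/2}\int_{-1}^0g^q\,dt\le\epsilon_2$. Then the origin is regular.
\end{lem}

\begin{proof}
Let $0<\delta\le1/16$ and $\rho=(\delta/K)^{1/2}$. If $\epsilon_2$ is small in terms of $\delta$ and $q$, then
\[
\rho^{2-5/q}\norm g_{L^q}\le\big(\delta^{-(5-2q)/2}\epsilon_2\big)^{1/q}\le\delta .
\]
For $|x|\le1/4$, Lemma \ref{Lcurl} and the embedding $W^{1,q}\subset L^{3q/(3-q)}$ give
\[
|v_\rho(x,t)|\lesssim K+\rho^{1-3/q}g(t),\qquad\norm{\nabla v(t)}_{L^q(B(x,\rho))}\lesssim\rho^{3/q}K+g(t).
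\]
So, as long as $t\ge-\rho^2$ and $|X_\rho|\le1/4$,
\[
|X_\rho(t)|\lesssim\rho^2K+\rho^{3-5/q}\norm g_{L^q}\lesssim\delta .
\]
For small $\delta$ it follows that $\rho$ is admissible and $|X_\rho|<1/4$ on $[-\rho^2,0]$. Moreover
\[
G(\rho)\lesssim\rho^{2-5/q}\big(\rho^{5/q}K+\norm g_{L^q}\big)\lesssim\delta,\qquad F(\rho)\le\delta^{1/4}.
\]
We fix $\delta=\delta(q)$ so small that Lemma \ref{Lflow} applies.
\end{proof}

Rescale $Q(r)$ to $Q(1)$. The choice $K=1+U(1)$ and $g(t)=\norm{\omega(t)}_{L^q(B(1))}$ shows, in the original variables, that the origin is regular whenever
\begin{equation}\label{crit}
r\iint_{Q(r)}|f|^2\le1\quad\text{and}\quad(1+U(r))^{(5-2q)/2}\,W_q(r)\le\epsilon_2 .
\end{equation}
Since $U\le A^{1/2}$, this covers the second condition of Theorem \ref{T3}. For the first, the Poincar\'e inequality gives $[v(t)]_1\lesssim V(1)+\norm{\nabla v(t)}_{L^q(B(1))}$ after rescaling. So we apply Lemma \ref{Lone} with $K=C(1+V(1))$ and $g(t)=C\norm{\nabla v(t)}_{L^q(B(1))}$. \qed

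\section{Proof of Theorems \ref{T1} and \ref{T2}}

For Theorem \ref{T2} we may assume $R=2$. For all sufficiently small $r$ the first condition in \eqref{crit} holds, and Lemmas \ref{LEW} and \ref{Lmom} give
\[
1+U(r)\lesssim\big(1+W_q^*(r)\big)^{1/(q-1)} .
\]
Choose such an $r$ with $W_q^*(r)^\alpha W_q(r)<\epsilon$. Since $W_q(r)\le W_q^*(r)$, we also have $W_q(r)<\epsilon^{1/(1+\alpha)}$. Therefore
\[
(1+U(r))^{(5-2q)/2}\,W_q(r)\lesssim\big(1+W_q^*(r)^\alpha\big)W_q(r)\le\epsilon^{1/(1+\alpha)}+\epsilon .
\]
The implied constant depends only on $q$. So \eqref{crit} holds if $\epsilon=\epsilon(q)$ is small, and Theorem \ref{T2} is proved.

Under the hypotheses of Theorem \ref{T1}, $W_q$ is bounded on some interval $(0,R]$. For each fixed $R'<R$, the contribution of $\rho\in[R',R]$ to $W_q^*(r)$ tends to zero with $r$. Hence $\limsup_{r\to0}W_q^*(r)\le\overline W_q$, and
\[
\liminf_{r\to0}W_q^*(r)^\alpha W_q(r)\le\overline W_q^{\,\alpha}\,\underline W_q<\epsilon .
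\]
Theorem \ref{T2} now applies. \qed

\section{Proof of Theorem \ref{T4}}

Let $u$ be suitable in $B\times(-1,0)$ for all balls $B$ and singular at the origin, with force $f\in L^3(\R^3\times(-1,0))$. For a unit vector $e$ and $K\ge2$ put
\[
v(x,t)=u(x-Kte,t)+Ke .
\]
By Remark \ref{Rgal}, $v$ is suitable in $Q(1)$ with force $f_K(x,t)=f(x-Kte,t)$. It is still singular at the origin. With $S_K=\{(y,t):-1<t<0,\ |y+Kte|<1\}$ we have
\[
E_q(1)=\iint_{S_K}|\nabla u|^q,\qquad\norm{f_K}_{L^3(Q(1))}=\norm f_{L^3(S_K)} .
\]
The indicator of $S_K$ tends to zero pointwise as $K\to\infty$. Hence $\norm{f_K}_{L^3(Q(1))}\to0$.

(i) We use the following theorem of OpenAI \cite{OA}, in the form proved by Lei and Ren \cite[Corollary 1.3]{LR}, after a shift of time. There is a smooth solution $(u,p)$ of \eqref{NS} in $\R^3\times[-1,0)$, supported in a fixed compact set in space, whose force is the restriction of a function in $C_c^\infty(\R^4)$. It satisfies $u\in L^\infty L^2$ and $\nabla u\in L^2$, and $\norm{u(t)}_{L^\infty}\to\infty$ as $t\to0$.

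The pressure equation and the Calder\'on--Zygmund inequality give $p\in L^{3/2}$, so this solution is suitable. By compactness some point $(x_0,0)$ is singular, and we move it to the origin. By dominated convergence $E(1)\to0$ as $K\to\infty$, which proves (i).

(ii) Let $0\le\gamma<(5-2q)/2$. Choose $\delta>0$ with $\gamma+q\delta<(5-2q)/2$, and let $u$ satisfy \eqref{typeI}. For $|t|\le2/K$ we integrate \eqref{typeI} over $\R^3$. For $|t|>2/K$ we use $|y|\ge K|t|/2$ on $S_K$. Since $q>3/2$, this gives
\[
E_q(1)\le C\int_0^{2/K}s^{3/2-q-q\delta}\,ds+C\int_{2/K}^1(Ks)^{-2q}s^{-q\delta}\,ds\le CK^{q\delta-(5-2q)/2}.
\]
Also $V(1)+A(1)^{1/2}\le CK$, with $C$ independent of $K$. Therefore
\[
\big(1+V(1)+A(1)^{1/2}\big)^\gamma\big(E_q(1)+W_q(1)\big)\to0\qquad\text{as }K\to\infty,
\]
although the origin is singular for every $K$. So Theorem \ref{T3} fails with the exponent $\gamma$. \qed

\begin{thebibliography}{99}

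\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{CWY} H. J. Choe, J. Wolf and M. Yang, \emph{A new local regularity criterion for suitable weak solutions of the Navier--Stokes equations in terms of the velocity gradient}, arXiv:1606.02790.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, \emph{Interior regularity criteria for suitable weak solutions of the Navier--Stokes equations}, Comm. Math. Phys. \textbf{273} (2007), 161--176.

\bibitem{Kw} H. Kwon, \emph{The role of the pressure in the regularity theory for the Navier--Stokes equations}, arXiv:2104.03160.

\bibitem{LS} O. A. Ladyzhenskaya and G. A. Seregin, \emph{On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations}, J. Math. Fluid Mech. \textbf{1} (1999), 356--387.

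\bibitem{LR} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing}, preprint, arXiv:2611.41379.

\bibitem{OA} OpenAI, manuscript on finite time blowup for the Navier--Stokes equations with smooth forcing, September 2026.

\bibitem{Sc} V. Scheffer, \emph{Hausdorff measure and the Navier--Stokes equations}, Comm. Math. Phys. \textbf{55} (1977), 97--112.

\bibitem{Se} G. A. Seregin, \emph{Local regularity for suitable weak solutions of the Navier--Stokes equations}, Russian Math. Surveys \textbf{62} (2007), 595--614.

\bibitem{Va} A. Vasseur, \emph{Higher derivatives estimate for the 3D Navier--Stokes equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 1189--1204.

\bibitem{VY} A. Vasseur and J. Yang, \emph{Second derivatives estimate of suitable solutions to the 3D Navier--Stokes equations}, arXiv:2009.14291.

\bibitem{WWZ} Y. Wang, G. Wu and D. Zhou, \emph{A $\varepsilon$-regularity criterion without pressure of suitable weak solutions to the Navier--Stokes equations at one scale}, arXiv:1811.09927.

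\bibitem{Wo} J. Wolf, \emph{On the local regularity of suitable weak solutions to the generalized Navier--Stokes equations}, Ann. Univ. Ferrara \textbf{61} (2015), 149--171.

\end{thebibliography}

\end{document}
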